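\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\tikzset{ext/.style={circle,draw,inner sep=1pt},
 int/.style={circle,draw,fill,inner sep=1.4pt},
 blob/.style={circle,draw,fill=black!8,inner sep=1pt,minimum size=6mm}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\K}{\mathbb{K}}
\newcommand{\HGC}{\mathrm{HGC}}
\newcommand{\Graphs}{\mathsf{Graphs}}

\begin{document}
\title{A short proof that the deformed hairy graph complex is acyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khoroshkin, Willwacher and \v Zivkovi\'c showed that the hairy graph complex $\HGC_{0,n}$ has an acyclic deformed differential, so that its cohomology is the first page of a spectral sequence converging to zero. We prove this from a single identity. An explicit operator inserting one bridge is a null-homotopy of a triangular matrix whose diagonal entries are positive integers.
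\end{abstract}

\maketitle

\section{Introduction}

The hairy graph complexes $\HGC_{m,n}$ are spanned by connected graphs with external legs, called hairs, and their differential $\delta$ splits vertices. Much of their interest comes from topology: for $n-m\geq 3$ they give the rational homotopy groups of spaces of long embeddings $\mathbb R^m\to\mathbb R^n$ modulo immersions \cite{AT,FTW}. Their cohomology is largely unknown.

Khoroshkin, Willwacher and \v Zivkovi\'c \cite{KWZ} found that for even $m$ the cohomology classes cancel in pairs in a spectral sequence. This is one half of their ``waterfall mechanism'' for producing new classes. (Odd $m$ was later treated in \cite{Z}, with another differential.) Up to degree shifts only the parity of $m$ matters, so one may take $m=0$. The aim of this note is a short, self-contained proof of their theorem.

\begin{thm}[{\cite[Theorem 1]{KWZ}}]\label{thm:main}
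For every integer $n$, the space $\HGC_{0,n}$ carries a differential $D$ such that:
\begin{enumerate}
\item Every term of $D-\delta$ lowers the number of hairs.
\item The sum of the loop order and the number of hairs is preserved by $D$.
\item $H(\HGC_{0,n},D)=0$.
\item Filtering by the number of hairs gives a spectral sequence with first page $H(\HGC_{0,n},\delta)$, which converges to $H(\HGC_{0,n},D)=0$.
\end{enumerate}
\end{thm}

We use the same $D$ as \cite{KWZ}: glue the ends of all hairs into one vertex, the root, and allow the root to be split as well. The substance of the theorem is (3), so let us recall how it has been obtained before.

For (3), the paper \cite{KWZ} refers to \v Severa and Willwacher \cite{SW}, who compute the cohomology of internally connected graphs with any number of external vertices. A direct argument is sketched in their Appendix B. The proof in their main text, specialized to our case, has three steps. One enlarges $\HGC_{0,n}$ to Kontsevich's complex $\Graphs_n(1)$, whose dual is a free commutative algebra with a non-linear differential. One uses the computation $H(\Graphs_n(1))=\K$ of \cite{K,LV}, which comes from contracting the edge at a univalent root. One then descends to the generators of the algebra by the theory of Sullivan models. (Alternatively, one can filter by word length, apply the K\"unneth formula and induct on the loop order.) The detour is there because contracting the only hair of a graph may disconnect it, so that the obvious homotopy fails on $\HGC_{0,n}$ itself.

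\medskip

{\bf Trunks and branches.} We give an operator that works on $\HGC_{0,n}$ itself. Call the part of a graph that can be reached from the root along bridges its \emph{trunk}, and the components of the rest its \emph{branches}. Let $s$ be the sum over all ways of pulling one branch away from the trunk along a new edge. If $\partial$ denotes edge contraction, the transpose of $D$, then
\[
(\partial s+s\partial)\,\Gamma=(\text{number of branches of }\Gamma)\cdot\Gamma+(\text{graphs with a larger trunk}).
\]
Every graph has a branch. So $\partial s+s\partial$ is both invertible and null-homotopic, and (3) follows. This needs no larger complex, no algebra structure, no induction and no auxiliary spectral sequence. It also yields a formula for a primitive of every cocycle.

The move of splitting off one component along a bridge is due to Conant, Gerlits and Vogtmann \cite[Lemma 2.1]{CGV}, whose argument is the closest to ours. They show that non-hairy graphs with a cut vertex span an acyclic complex. To do so they identify a page of a spectral sequence with coinvariants of tensor products of chain complexes of cones, and the move supplies the cone points. Related arguments appear in \cite[Appendix F]{W} and \cite[Section 5]{DR}. Our contribution is to apply the move to the hairy complex, only along the trunk, and summed over all branches. No choice is then involved, and the identity above can be checked directly.

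\subsection*{Structure of the paper}
Section \ref{sec:background} fixes definitions and signs. Section \ref{sec:spectral} constructs $D$ and proves Theorem \ref{thm:main}. The new argument is contained in section \ref{sec:trunk}.

\section{Background and definitions}\label{sec:background}

\subsection{Basic notation}
Fix an integer $n$ and a field $\K$ of characteristic zero. Graphs are finite and connected, and may have multiple edges and tadpoles (edges with equal endpoints). When removing a subset from a graph we regard the graph as a topological space. A \emph{bridge} is an edge that lies on no cycle. Contracting an edge does not change which of the other edges are bridges.

A \emph{rooted graph} has a distinguished vertex $*$, and its other vertices are called \emph{internal}. Internal vertices have degree $n$ and edges have degree $1-n$. An \emph{orientation} is given by a sign, a direction of each edge, and a total order on the set of all edges and internal vertices. Reordering costs the Koszul sign, and reversing an edge costs $(-1)^n$.

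Let $e$ be an edge that is not a tadpole. To orient the contraction $\Gamma/e$, write the orientation of $\Gamma$ so that $e$ points to an internal vertex $w$ and the order begins with $e,w$. Delete these two entries and merge $w$ into the other endpoint of $e$. If both endpoints are internal, exchanging their roles costs $(-1)^n$ twice, so the result is well defined. Two edges $e,f$ whose union contains no cycle can be directed towards distinct internal vertices $w,w'$. The pairs $e,w$ and $f,w'$ both have total degree $1$, and hence
\begin{equation}\label{equ:sign}
(\Gamma/e)/f=-(\Gamma/f)/e .
\end{equation}

\subsection{Hairy graph complexes}
A hairy graph is a graph with no bivalent vertex and with at least one univalent vertex. The univalent vertices are the ends of the hairs. In $\HGC_{0,n}$ they have degree $0$ and contribute no signs, so we may glue them into a root. This identifies hairy graphs with the \emph{admissible} rooted graphs, those for which
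\begin{enumerate}
\item[(i)] all internal vertices are at least trivalent, and
\item[(ii)] $\Gamma\setminus *$ is non-empty and connected.
\end{enumerate}
The hairs become the half-edges at the root. As in \cite{KWZ}, the single edge with two free ends is a hairy graph; it becomes a tadpole at the root.

If $\Gamma$ is admissible, with $E$ edges and $V$ internal vertices, then its first Betti number is
\begin{equation}\label{equ:g}
g=E-V=(\text{loop order of the hairy graph})+(\text{number of hairs})-1 .
\end{equation}
Counting half-edges gives $2E\geq 3V+1$, that is, $V\leq 2g-1$. Thus $\Gamma$ is not a tree, and there are finitely many admissible graphs for each $g$.

Let $C_g$ be the finite dimensional graded vector space spanned by the isomorphism classes of oriented admissible graphs with a given $g$, where reversing the orientation changes the sign. Then $\HGC_{0,n}=\prod_g C_g$. \emph{In all formulas, a graph that is not admissible stands for zero.}

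To \emph{split} a vertex $v$ is to move some of its half-edges to a new internal vertex, joined to $v$ by a new edge $\epsilon$. We always orient the result so that contracting $\epsilon$ gives back the original oriented graph. The differential $\delta$ is the sum of all splittings of an internal vertex, one for each unordered partition of its half-edges into two sets of size at least two.

\section{The spectral sequence}\label{sec:spectral}

Following \cite{KWZ}, put
\begin{equation}\label{equ:D}
D\Gamma=\delta\Gamma+\sum_{|S|\geq 2}\Gamma_S ,
\end{equation}
where $S$ runs over sets of hairs and $\Gamma_S$ is obtained by splitting $S$ off the root. In other words, the hairs in $S$ are joined at a new vertex, which receives one new hair.

It is convenient to work with the transpose of $D$. Pair two oriented graphs by counting the isomorphisms between them, with signs. This pairing on $C_g$ is non-degenerate. An edge $e$ of $\Gamma'$ together with an isomorphism $\Gamma'/e\cong\Gamma$ is the same as a splitting of $\Gamma$ together with an isomorphism from $\Gamma'$ to the result. So the transpose of $D$ is
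\[
\partial\Gamma=\sum_{e\text{ not a tadpole}}\Gamma/e .
\]
Contracting an edge preserves (i) and cannot lower the number of components of $\Gamma\setminus *$. A term of $\partial\Gamma$ that is not admissible therefore has no admissible contraction, and \eqref{equ:sign} gives $\partial^2=0$. Hence $D^2=0$.

\begin{prop}\label{prop:acyclic}
The complex $(C_g,\partial)$ is acyclic for every $g$.
\end{prop}

\subsection{Trunks and branches}\label{sec:trunk}
The \emph{trunk} $T$ of a rooted graph $\Gamma$ is the tree formed by the root and all paths of bridges that start there. The \emph{branches} of $\Gamma$ are the connected components of $\Gamma\setminus T$.

A branch $B$ is attached to only one vertex $v$ of $T$, since otherwise an edge of $T$ would lie on a cycle. It is attached by at least two half-edges, since a single one would belong to a bridge, and so to $T$. Let $\Gamma^B$ be obtained by splitting these half-edges off $v$. For example, with the trunk drawn in bold:
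\[
\Gamma=\;
\begin{tikzpicture}[baseline=5ex]
\node[ext] (r) at (0,0) {$\scriptstyle *$};
\node[int,label={[label distance=-1pt]-20:$\scriptstyle v$}] (v) at (0,.7) {};
\node[int] (u) at (.6,1.2) {};
\node[blob] (B) at (-.7,1.4) {$\scriptstyle B$};
\node[blob] (C) at (.6,2) {$\scriptstyle B'$};
\draw[very thick] (r)--(v)--(u);
\draw (v) edge[bend left] (B) edge[bend right] (B);
\draw (u) edge[bend left] (C) edge[bend right] (C);
\end{tikzpicture}
\;,\qquad\qquad
\Gamma^B=\;
\begin{tikzpicture}[baseline=5ex]
\node[ext] (r) at (0,0) {$\scriptstyle *$};
\node[int,label={[label distance=-1pt]-20:$\scriptstyle v$}] (v) at (0,.7) {};
\node[int] (u) at (.6,1.2) {};
\node[int] (w) at (-.6,1.2) {};
\node[blob] (B) at (-.6,2) {$\scriptstyle B$};
\node[blob] (C) at (.6,2) {$\scriptstyle B'$};
\draw[very thick] (r)--(v)--(u);
\draw[very thick] (v)--(w);
\node at (-.45,.8) {$\scriptstyle\epsilon$};
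\draw (w) edge[bend left] (B) edge[bend right] (B);
\draw (u) edge[bend left] (C) edge[bend right] (C);
\end{tikzpicture}
\;,\qquad\qquad
\Gamma^{B'}=0 .
\]
The new edge $\epsilon$ is a bridge, the trunk of $\Gamma^B$ is $T\cup\epsilon$, and $\Gamma^B$ satisfies (ii) if and only if $\Gamma$ does. Define $s\colon C_g\to C_g$ by
\[
s\Gamma=\sum_{B\text{ a branch of }\Gamma}\Gamma^B .
\]

\begin{lemma}\label{lem:main}
If $\Gamma$ is admissible and has $b$ branches, then
\[
(\partial s+s\partial)\,\Gamma\equiv b\,\Gamma ,
\]
where $\equiv$ denotes equality modulo graphs whose trunk has more edges than that of $\Gamma$.
\end{lemma}

\begin{proof}
Contracting an edge outside the trunk does not shrink the trunk, and $s$ enlarges it. So we may ignore such contractions, both in $s\partial\Gamma$ and in $\partial s\Gamma$. Contracting an edge $e\in T$ gives a graph with trunk $T/e$ and the same branches. Thus $s(\Gamma/e)=\sum_B(\Gamma/e)^B$, both sides being zero if $\Gamma/e$ violates (ii). It therefore suffices to show, for each branch $B$, that
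\begin{equation}\label{equ:onebranch}
\partial(\Gamma^B)+\sum_{e\in T}(\Gamma/e)^B\equiv\Gamma .
\end{equation}

Suppose that $\Gamma^B$ is admissible. Then $\partial(\Gamma^B)\equiv\Gamma+\sum_{e\in T}\Gamma^B/e$, the first term coming from $\epsilon$. For $e\in T$, the graphs $\Gamma^B/e$ and $(\Gamma/e)^B$ coincide. Their orientations are opposite, because contracting $\epsilon$ gives $-\Gamma/e$ in the first, by \eqref{equ:sign}, and $\Gamma/e$ in the second. So the two sums cancel.

Otherwise $\Gamma^B=0$. This means that the vertex $v$ carrying $B$ is internal, and that its only half-edge outside $B$ belongs to the trunk edge $f$ leading towards the root. Splitting off $B$ then undoes the contraction of $f$, so $(\Gamma/f)^B=\Gamma$. For every other $e\in T$, the vertex $v$ is bivalent in $(\Gamma/e)^B$, so that term is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:acyclic}]
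An admissible graph is not a tree, so it has at least one branch. Order a basis of $C_g$ consisting of graphs by the size of the trunk. By Lemma \ref{lem:main}, the matrix of $\partial s+s\partial$ is triangular with positive integers on the diagonal. This chain map is therefore invertible. Being null-homotopic, it induces zero on homology, so the homology vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The graph $\Gamma_S$ in \eqref{equ:D} has $|S|-1\geq 1$ fewer hairs than $\Gamma$, which is (1). Splitting a vertex preserves $g$, so (2) follows from \eqref{equ:g}. The complex $(C_g,D)$ is dual to $(C_g,\partial)$, so (3) follows from Proposition \ref{prop:acyclic}. By (1), the graphs with at most $p$ hairs span a subcomplex for each $p$, and the associated graded differential is $\delta$. The first page of the spectral sequence is thus $H(\HGC_{0,n},\delta)$. The filtration is finite on each $C_g$, so the spectral sequence converges to $H(\HGC_{0,n},D)=0$. This is (4).
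\end{proof}

\subsection{Remark: Explicit primitives}
The transpose $\sigma$ of $s$ sums over the contractions of those trunk edges whose far endpoint carries exactly one branch and no further trunk edge. The operator $L=D\sigma+\sigma D$ commutes with $D$. It is triangular by Lemma \ref{lem:main}, so on each $C_g$ its inverse is given by a finite geometric series. Every $D$-cocycle $x$ then satisfies
\[
x=D\bigl(L^{-1}\sigma x\bigr).
\]

\subsection{Remark: Graphs without tadpoles}
One may prefer to exclude tadpoles, including the one at the root. The graphs with a tadpole span a subspace of $C_g$ that is preserved by both $\partial$ and $s$. So Lemma \ref{lem:main} holds in the quotient by this subspace, which is dual to the tadpole-free hairy graph complex. Theorem \ref{thm:main} follows for that complex by the same proof.

\end{document}
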